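\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\del}{\backslash}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\sloppy

\title{Linear connectivity forces planar minors in large matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite field and a planar graph $G$. We show that every sufficiently large matroid over that field, with connectivity at least a constant times $|E(G)|$, has an $M(G)$-minor. A large highly connected set of elements is enough, and the linear bound is best possible.
\end{abstract}

\maketitle

\section{Introduction}

For a set $X$ in a matroid $M$ on $E$, write $\lambda(X)=r(X)+r(E\setminus X)-r(M)$. Following~\cite{BJOSW,BO}, a set $Z\subseteq E$ is {\em $k$-connected} if
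$$\lambda(X)\ge\min(|Z\cap X|,\,|Z\setminus X|,\,k-1)\quad\text{for all }X\subseteq E.$$
Thus $M$ is $k$-connected exactly when $E$ is. Our main theorem finds explicit minors in a matroid with a large $k$-connected set, and loses only an absolute constant factor in $k$.

\begin{theorem}\label{main}
For each prime power $q$ and all integers $k,n\ge2$ there is an integer $s$ with the following property. If a $\GF(q)$-representable matroid $M$ has a $403k$-connected set of size at least $s$, then $M$ or $M^*$ has a minor isomorphic to the cycle matroid of either
\begin{itemize}
\item the $k\times n$ grid, or
\item a subgraph of $K_{k,k}$ with at least $k^2/(q-1)$ edges.
\end{itemize}
\end{theorem}

In particular, a binary matroid with a large enough $403(k+1)$-connected set has $M(K_k)$, $M^*(K_k)$, or the cycle matroid of the $k\times n$ grid as a minor. For planar graphs we obtain the following.

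\begin{theorem}\label{planar}
There is an absolute constant $c$ such that, for each prime power $q$ and each planar graph $G$ with $h\ge1$ edges, every $\GF(q)$-representable matroid with a sufficiently large $cqh$-connected set has an $M(G)$-minor.
\end{theorem}

So only finitely many $cqh$-connected $\GF(q)$-representable matroids have no $M(G)$-minor. In Section~\ref{sec-tangles} we use Theorem~\ref{planar} to describe the tangles of matroids with no $M(G)$-minor, and to describe such matroids when they are entangled in the sense of Geelen~\cite{Geelen}.

Geelen, Gerards, and Whittle~\cite{GGW} proved that sufficiently large branch-width forces an $M(G)$-minor over any finite field. For graphs the branch-width required is polynomial in $h$; see~\cite{CC,Haj}. We know of no polynomial bound for binary matroids, and we do not obtain one here: our bound on $s$ is enormous and depends on~\cite{GGW}. What we determine is the order of magnitude of the connectivity required once the connected set is large. For the $g\times g$ grid over a fixed field it is $\Theta(g^2)$, whereas binary matroids need connectivity $\Omega(g^4)$ if there is no assumption on size; see Section~\ref{sec-sharp}.

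The closest earlier result is due to Geelen and Joeris~\cite{GJ}, who found the unavoidable minors of graphs with large $k$-connected sets. Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV1,DOOV2} found those of large $3$-connected matroids. That linear connectivity suffices in large graphs is the theme of B\"ohme, Kawarabayashi, Maharry, and Mohar~\cite{BKMM}.

The proof reduces the problem to a single gadget that can be repeated as often as we like. The reduction uses linked separations, as in~\cite{GGWwqo}, and the trellis description of a linear code; see~\cite{Kashyap}. The gadget has an associated graph, and we argue according to whether some connected set in it has many independent neighbours, much as Leaf and Seymour~\cite{LS} do for graphs. If none does, then we build two stacks inside the gadget and weave a grid by passing coordinates from one to the other. This is a linear-algebraic form of moving pebbles on a graph~\cite{KMS}.

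\section{Bricks}

Fix $\bF=\GF(q)$ and integers $k,n\ge 2$. The {\em matroid of} a subspace of $\bF^E$ has as its circuits the minimal non-empty supports of vectors in the subspace. We delete an element by requiring its coordinate to be zero, and we contract it by forgetting its coordinate. The matroid of a matrix $A\in\bF^{C\times D}$ is that of the subspace
$$\Big\{y\in\bF^{C\cup D}: y_c=\sum_{e\in D}A[c,e]\,y_e\text{ for all }c\in C\Big\}.$$
It has $C$ as a basis, and transposing $A$ gives its dual. For other matroid terminology see~\cite{Oxley}.

A {\em brick} $\cB$ on a finite-dimensional $\bF$-space $V$ consists of disjoint finite sets $C$ of {\em rows} and $D$ of {\em columns}, a matrix $A\in\bF^{C\times D}$, a vector $v_e\in V$ for each column $e$, and a functional $f_c\in V^*$ for each row $c$. Rows and columns are called {\em nodes}. A {\em run} of $\cB$ from the {\em state} $x\in V$ to the state $x'\in V$ is a vector $y\in\bF^{C\cup D}$ such that
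$$y_c=f_c(x)+\sum_{e\in D}A[c,e]\,y_e\quad(c\in C)\qquad\text{and}\qquad x'=x+\sum_{e\in D}y_ev_e.$$

Consider bricks $\cB_1,\ldots,\cB_m$ on $V$ with disjoint node sets, and choose $V_0,V_1\in\{0,V\}$. The vectors $(y^1,\ldots,y^m)$, where $y^i$ is a run of $\cB_i$ from $x_{i-1}$ to $x_i$ for some states $x_0,\ldots,x_m$ with $x_0\in V_0$ and $x_m\in V_1$, form a subspace. We call its matroid a {\em concatenation} of the bricks. A brick $\cB$ {\em generates} a matroid if that matroid is isomorphic to a minor of a concatenation of copies of $\cB$.

Concatenations have a matrix description. Put a set $I$ of columns, whose vectors form a basis of $V$, before $\cB_1$. Put a set $O$ of rows, whose functionals form a basis of $V^*$, after $\cB_m$. Form the matrix whose $(c,e)$-entry is
\begin{equation}\label{matrix}
\begin{cases}
f_c(v_e)&\text{if $e$ comes earlier than $c$,}\\
A_i[c,e]&\text{if $c$ and $e$ both belong to $\cB_i$,}\\
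0&\text{if $e$ comes later than $c$,}
\end{cases}
\end{equation}
where $A_i$ is the matrix of $\cB_i$. The concatenations are obtained from the matroid of this matrix by deleting or contracting all of $I$, and deleting or contracting all of $O$.

The {\em dual} of $\cB$ is the brick on $V^*$ with rows $D$, columns $C$, matrix $A^T$, vectors $f_c$, and functionals $v_e$. Transposing~\eqref{matrix} and reversing the order shows that the dual brick generates exactly the duals of the matroids that $\cB$ generates.

A {\em program} is a sequence of copies of $\cB$ in which each node is deleted, contracted, or {\em kept}. Deleted columns and contracted rows have no effect on a run, and we call them {\em idle}. When we describe a program, all nodes not mentioned are idle. To {\em release} a column $e$ is to use one copy in which $e$ is contracted; this adds an arbitrary multiple of $v_e$ to the state. To {\em impose} a row $c$ is to use one copy in which $c$ is deleted; this requires the state to lie in the kernel of $f_c$. To {\em read} $c$ is to use one copy in which $c$ is kept.

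For a set $X$ of nodes, let $S_X$ be the span of the vectors of its columns, let $S_X^*$ be the span of the functionals of its rows, and let $U_X\subseteq V$ be the common kernel of those functionals. Define
$$\rho(X)=\dim S_X+\dim S_X^*\qquad\text{and}\qquad\tau(X)=\rank\big(f_c(v_e)\big)_{c,e\in X}.$$
Note that $\rho$ is the rank function of a matroid on the nodes, and that $\dim(S_X\cap U_X)=\dim S_X-\tau(X)$.

The {\em graph} of $\cB$ is the bipartite graph $H$ on the nodes in which $c$ is adjacent to $e$ if $A[c,e]\neq0$ or $f_c(v_e)\ne0$. A non-empty set $W$ of nodes is {\em connected} if it induces a connected subgraph, and $N(W)$ denotes the set of nodes outside $W$ with a neighbour in $W$. The graph and the functions $\rho$ and $\tau$ are unchanged by duality. The next three sections prove the following theorem.

\begin{theorem}\label{brick}
If the node set of a brick $\cB$ is connected and has $\rho$-value at least $402k$, then $\cB$ or its dual generates one of the cycle matroids listed in Theorem~\ref{main}.
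\end{theorem}

There are two ways of simplifying a brick without generating anything new. First, we may {\em restrict} it to a set of nodes, since the other nodes can be left idle. Second, we may {\em reduce} it by replacing $V$ with $S/(S\cap U)$, where $S=S_{C\cup D}$ and $U=U_{C\cup D}$. Indeed, the original brick simulates the reduced one if we start at the state $0$ and allow any final state. An arbitrary initial state is simulated by first releasing every column, and a zero final state by finally imposing every row. Reduction changes neither $H$ nor $\tau$. In a reduced brick the vectors span $V$ and the functionals span $V^*$.

For an edge $ce$ of $H$, let $w_{ce}=A[c,e]$ if this entry is non-zero, and let $w_{ce}=f_c(v_e)$ otherwise. Thus $w_{ce}\neq0$.

\begin{lemma}\label{path}
Let $P$ be an induced path in $H$. There is a program that keeps one copy of each node of $P$, leaves all other nodes idle, and whose runs from $x$ to $x'$ are given by
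$$y_c=f_c(x)+\sum_{e\in P\cap N(c)}w_{ce}y_e\quad(c\in P\cap C),\qquad x'=x+\sum_{e\in P\cap D}y_ev_e.$$
\end{lemma}

\begin{proof}
Assign the nodes of $P$ to copies of the brick so that, for each edge $ce$ of $P$, the row $c$ is in the same copy as $e$ if $A[c,e]\ne0$, and in the next copy otherwise. This is possible because $P$ has no cycles. Since $P$ is induced, the only non-zero entries of~\eqref{matrix} between the chosen nodes are the $w_{ce}$.
\end{proof}

A vector $a$ is {\em available} on a subspace $U\subseteq V$ if there is a program with exactly one kept node, and a scalar $\mu\neq0$, such that the following holds for all $x\in U$ and $y\in\bF$: starting from $x$, with the kept node taking the value $y$, the state $x+\mu ya$ can be reached and no other state can. By contracting the kept node instead, we can add an arbitrary multiple of $a$.

Suppose that both ends of an induced path $P$ are columns. The equations $\sum_e w_{ce}y_e=0$, one for each row $c$ of $P$, have a one-dimensional solution space, spanned by a vector $y$ with no zero entries. Let $p(P)=\sum_e y_ev_e$; this is defined up to a non-zero scalar. Deleting the rows in Lemma~\ref{path}, and contracting all columns but one, shows that $p(P)$ is available on $U_P$.

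\begin{lemma}\label{taps}
Let $X$ and $Y$ be sets of nodes, and let $P_1,\ldots,P_m$ be induced paths whose ends are columns and whose rows all lie in $X$. If $p(P_i)\in S_Y+U_X$ for each $i$, then $\cB$ generates the matroid represented by $p(P_1),\ldots,p(P_m)$ in $V/S_Y$.
\end{lemma}

\begin{proof}
Start at the state $0$. For $i=1,\ldots,m$ in turn, add $y_ip(P_i)$, where $y_i$ is the value of a kept node; then release the columns of $Y$ and impose the rows of $X$. By induction, the possible states after round $i$ form the non-empty set
$$\Big(\sum_{j\le i}y_jp(P_j)+S_Y\Big)\cap U_X.$$
Finally release the columns of $Y$ once more and require the state to be $0$. This can be achieved exactly when $\sum_j y_jp(P_j)\in S_Y$.
\end{proof}

\section{Sparse bricks}

We call a brick {\em sparse} if neither it nor its dual generates the cycle matroid of a subgraph of $K_{k,k}$ with at least $k^2/(q-1)$ edges. Restrictions, reductions, and duals of sparse bricks are sparse.

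Let $a_1,\ldots,a_k,b_1,\ldots,b_k$ be linearly independent vectors and let $\mu_{ij}$ be non-zero scalars. We call the matroid represented by the $k^2$ vectors $a_i+\mu_{ij}b_j$ a {\em biclique}. If we rescale the $a_i$ and $b_j$ at random, then each of these vectors becomes a multiple of $a_i-b_j$ with probability $1/(q-1)$. Hence a sparse brick generates no biclique.

We need a simple lemma about graphs.

\begin{lemma}\label{split}
Let $H$ be a connected graph, let $r$ be the rank function of a matroid on $V(H)$, and let $a$, $b$, and $t$ be positive integers.
\begin{enumerate}
\item Suppose that $r(W\cup N(W))\le r(W)+b$ for each connected set $W$. Then either
\begin{itemize}
\item[(a)] there are a vertex $z$ and disjoint connected sets $L$ and $R$ in $H-z$, with no edges between them, each of which has rank at least $t$ and contains a neighbour of $z$; or
\item[(b)] there is a connected set $W$ with $r(W)\le t+b$ such that each component of $H-W$ has rank less than $t$.
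\end{itemize}
\item Suppose that each component of $H-W$ has rank less than $t$, and that $r(V(H))\ge r(W)+2a+t-2$. Then $V(H)\setminus W$ has a partition into unions of components $L$ and $R$ such that $W\cup L$ and $W\cup R$ both have rank at least $r(W)+a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $r(V(H))\ge t$. Adding one vertex at a time, we find a connected set $L$ of rank exactly $t$. Let $W=L\cup N(L)$. If (b) fails for $W$, then some component $R$ of $H-W$ has rank at least $t$. It has a neighbour $z\in N(L)$, and (a) holds.

For (2), take a minimal union of components $L$ with $r(W\cup L)\ge r(W)+a$. Then $r(W\cup L)\le r(W)+a+t-2$, and the bound for the remaining set $R$ follows by submodularity.
\end{proof}

The next lemma says that, in a sparse brick, the pairing between the vectors and the functionals of a connected set is almost non-degenerate.

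\begin{lemma}\label{radical}
If $X$ is a connected set in a sparse brick, then $\dim S_X$ and $\dim S_X^*$ are both less than $\tau(X)+10k$. In particular, $\rho(X)<2\tau(X)+20k$.
\end{lemma}

\begin{proof}
By duality it suffices to bound $\dim S_X$, and by restriction we may assume that $X$ is the whole node set. Choose a set $Y$ of $\tau(X)$ columns whose vectors are independent modulo $U_X$. Then $S_X\subseteq S_Y+U_X$. So Lemma~\ref{taps} applies to all induced paths between columns, even with $Y$ replaced by a superset. Define a matroid rank function by $r(W)=\dim S_{W\cup Y}-\dim S_Y$. We have $r(X)=\dim S_X-\tau(X)$; suppose for a contradiction that $r(X)\ge10k$.

We first claim that $r(W\cup N(W))<r(W)+2k$ for each connected set $W$. Otherwise there are columns $e_1,\ldots,e_k,e_1',\ldots,e_k'$ in $N(W)$ whose vectors are independent modulo $S_{W\cup Y}$. Let $P_{ij}$ be a shortest path from $e_i$ to $e_j'$ with interior in $W$. It is induced, and, modulo $S_W$, we have $p(P_{ij})=v_{e_i}+\mu_{ij}v_{e_j'}$ with $\mu_{ij}\neq0$. So Lemma~\ref{taps} gives a biclique. This proves the claim.

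Apply Lemma~\ref{split}(1) with $b=2k$ and $t=2k+1$. In case (a), put $W=\{z\}$. In case (b), apply Lemma~\ref{split}(2) with $a=2k$. Either way we obtain disjoint sets $W$, $L$, and $R$, with no edges between $L$ and $R$, such that $W$, $W\cup L$, and $W\cup R$ are connected and the last two have rank at least $r(W)+2k$.

For each column $e\in L$, take a shortest path from $e$ to $W$ within $W\cup L$, and let $Q_e$ be obtained by removing its end in $W$. Only the last node of $Q_e$ has a neighbour in $W$. Let $a_e=\sum_d y_dv_d$, summed over the columns $d$ of $Q_e$, where $y_e=1$ and $\sum_d w_{cd}y_d=0$ for each row $c$ with two neighbours on $Q_e$. Then $a_e-v_e$ is a combination of vectors of columns of $L$ that are closer to $W$ than $e$ is. Hence the vectors $a_e$ span $S_L$. Define $Q_{e'}$ and $b_{e'}$ for the columns $e'\in R$ in the same way. We can choose $k$ of the vectors $a_e$ and then $k$ of the vectors $b_{e'}$ so that all $2k$ are independent modulo $S_{W\cup Y}$.

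For each chosen pair $(e,e')$, join the last nodes of $Q_e$ and $Q_{e'}$ by a shortest path with interior in $W$. This gives an induced path $P$ from $e$ to $e'$. Modulo $S_W$, we have $p(P)=a_e+\mu b_{e'}$ for some $\mu\ne0$. Again Lemma~\ref{taps} gives a biclique, which is a contradiction.
\end{proof}

\begin{lemma}\label{thin}
If $W$ is a connected set in a sparse brick, then $\rho(W\cup N(W))\le\rho(W)+24k$.
\end{lemma}

\begin{proof}
By duality it suffices to show that $\dim S_{W\cup N(W)}<\dim S_W+12k$. The space $V/U_W$ has dimension $\dim S_W^*$, and the image of $S_W$ in it has dimension $\tau(W)$. So, by Lemma~\ref{radical}, there is a set $J$ of fewer than $10k$ columns of $N(W)$ such that
$$S_{W\cup N(W)}\subseteq S_{W\cup J}+U_W.$$
If the desired inequality fails, then $N(W)$ contains columns $e_1,\ldots,e_k,e_1',\ldots,e_k'$ whose vectors are independent modulo $S_{W\cup J}$. Join each $e_i$ to each $e_j'$ by a shortest path with interior in $W$. Lemma~\ref{taps}, with $X=W$ and $Y=W\cup J$, now gives a biclique.
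\end{proof}

\section{Two stacks}

Let $\Gamma$ denote the cycle matroid of the $k\times n$ grid. Our grids all come from the following lemma, in which the vectors $a_i$ and the vectors $b_i$ are the slots of two stacks.

\begin{lemma}\label{tape}
Let $a_1,\ldots,a_k,b_1,\ldots,b_k\in V$, and let $\alpha_1,\ldots,\alpha_k,\beta_1,\ldots,\beta_k$ be functionals of rows of $\cB$. Suppose that
\begin{enumerate}
\item $\alpha_i(a_i)\ne0$ and $\beta_i(b_i)\ne0$ for all $i$;
\item $\alpha_i(a_j)=0$ for $j<i$, and $\beta_i(b_j)=0$ for $j>i$;
\item $\alpha_i(b_j)=\beta_i(a_j)=0$ for all $i$ and $j$; and
\item whenever $j\in\{i,i+1\}$, the vector $a_i-b_j$ is available on the space of those linear combinations of $a_1,\ldots,a_i,b_j,\ldots,b_k$ whose coefficients sum to zero.
\end{enumerate}
Then $\cB$ generates $\Gamma$.
\end{lemma}

\begin{proof}
Let $t\in\bF^k$ have coordinate sum zero and let $0\le i\le k$. We say that the state
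$$t_1a_1+\cdots+t_ia_i+t_{i+1}b_{i+1}+\cdots+t_kb_k$$
{\em holds $t$ in position $i$}. We can perform the following operations on such states.
\begin{itemize}
\item To pass from position $i$ to position $i-1$ without changing $t$, add an arbitrary multiple of $a_i-b_i$ and impose $\alpha_i$.
\item To pass from position $i-1$ to position $i$ without changing $t$, add an arbitrary multiple of $a_i-b_i$ and impose $\beta_i$.
\item In position $i$, where $1\le i<k$, add $y(a_i-b_{i+1})$, where $y$ is the value of a kept node. This adds $y$ to $t_i$ and subtracts $y$ from $t_{i+1}$.
\item In position $i\ge1$, read $\alpha_i$. The kept node takes the value $\alpha_i(a_i)t_i$.
\end{itemize}

Start with $t=0$ in position $k$ and perform $n$ rounds. In each round, move down to position $0$, applying the third operation once for each $i$. Then move back up to position $k$, applying the fourth operation once for each $i$. In the last round, impose each $\alpha_i$ instead of reading it. Allow any final state.

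Let $y_{i,m}$ be the value used by the third operation in position $i$ during round $m$, and let $t_{i,m}$ be the value of $t_i$ after round $m$. Up to scaling, the values of the kept nodes are the $y_{i,m}$ and the $t_{i,m}$ with $0<m<n$. They are constrained precisely by the equations
$$t_{i,m}=t_{i,m-1}+y_{i,m}-y_{i-1,m}\qquad(1\le i\le k,\ 1\le m\le n),$$
where $t_{i,0}=t_{i,n}=0$ and $y_{0,m}=y_{k,m}=0$. These equations define the space of flows on the $k\times n$ grid, whose matroid is $\Gamma$.
\end{proof}

A set $W$ of nodes is {\em balanced} if $\dim S_W=\dim S_W^*=\tau(W)$. In that case $V=S_W\oplus U_W$, and we let $\pi_W$ denote the projection onto $U_W$ along $S_W$. Releasing the columns of $W$ and then imposing its rows takes each state $x$ to $\pi_Wx$; we call this {\em cleaning} $W$.

If $W$ is balanced and $L$ is any set of nodes, then taking a Schur complement gives
\begin{equation}\label{schur}
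\tau(W\cup L)=\tau(W)+\rank\big(f_c(\pi_Wv_e)\big)_{c,e\in L}.
\end{equation}
In particular, if $f_c(\pi_Wv_e)\neq0$, then $W\cup\{c,e\}$ is balanced. A balanced set remains balanced under duality, under restriction to a superset, and under reduction. These operations also preserve the scalars $f_c(\pi_Wv_e)$.

A {\em fork} is a triple $(W,L,R)$ of disjoint sets of nodes such that
\begin{itemize}
\item $W$ is balanced, and $W$, $W\cup L$, and $W\cup R$ are connected;
\item $f_c(\pi_Wv_e)=0$ whenever one of $c$ and $e$ is in $L$ and the other is in $R$; and
\item $\tau(W\cup L)$ and $\tau(W\cup R)$ are both at least $\tau(W)+2k$.
\end{itemize}
This notion is self-dual.

\begin{lemma}\label{fork}
If $\cB$ has a fork, then $\cB$ or its dual generates $\Gamma$.
\end{lemma}

\begin{proof}
Restrict to the nodes of the fork $(W,L,R)$ and reduce. The rows of $R$ vanish on $\pi_WS_L$, and the rows of $L$ vanish on $\pi_WS_R$.

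We grow a connected balanced set $W'$ from $W$ to $W\cup L$. Given $W'\neq W\cup L$, choose $u\in L\cap N(W')$. If $\rho(W'\cup\{u\})=\rho(W')$, then add $u$ to $W'$. Otherwise, we claim that $u$ is one of a pair $c,e\in L\setminus W'$ with $f_c(\pi_{W'}v_e)\ne0$. By duality we may assume that $u$ is a column $e$. Then $\pi_{W'}v_e$ is a non-zero vector in $\pi_WS_L$, so the rows of $W'$ and of $R$ vanish on it. The brick is reduced, so some other row $c$ does not. This proves the claim.

We add both $c$ and $e$ to $W'$ and call $(W',c,e)$ a {\em step}, with {\em entrance} $u$. The new set is balanced. It is also connected, since $f_c(\pi_{W'}v_e)\ne0$ implies that $c$ and $e$ are adjacent or that both have neighbours in $W'$.

Each step increases $\tau$ by one, so there are at least $2k$ steps. We carry out the same process in $R$. Passing to the dual brick if necessary, we may assume that at least $k$ of the steps in $L$ have a column as their entrance. Choose $k$ such steps $(W_i,c_i,e_i)$, numbered from last to first. Choose any $k$ steps $(W_j',c_j',e_j')$ in $R$, numbered from first to last. Put
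$$a_i=\pi_{W_i}v_{e_i},\qquad\alpha_i=f_{c_i},\qquad b_j=\pi_{W_j'}v_{e_j'},\qquad\beta_j=f_{c_j'}.$$
Conditions (1) and (2) of Lemma~\ref{tape} hold by construction. Condition (3) holds because $a_i\in\pi_WS_L$ and $b_j\in\pi_WS_R$.

Fix $i$ and $j$, and let $X=W_i\cup W_j'$. This set is connected. By~\eqref{schur} and the second condition on a fork, $\tau(X)=\tau(W_i)+\tau(W_j')-\tau(W)$. This number is an upper bound on both $\dim S_X$ and $\dim S_X^*$, so $X$ is balanced. The space $U_X$ contains $a_1,\ldots,a_i,b_j,\ldots,b_k$. It follows that $\pi_Xv_{e_i}=a_i$ and $\pi_Xv_{e_j'}=b_j$.

We claim that $a_i+\mu b_j$ is available on $U_X$ for some $\mu\ne0$. Let $P$ be a shortest path, with interior in $X$, from $e_i$ to the entrance of $(W_j',c_j',e_j')$. If this entrance is $e_j'$, then we add a multiple of $p(P)$ and clean $X$, which proves the claim.

Suppose instead that the entrance is $c_j'$. In the program of Lemma~\ref{path}, delete all rows of $P$ and contract all columns of $P$. For $x\in U_X$, the resulting equations are triangular. Their unique solution has $y_{e_i}=\nu\beta_j(x)$, where $\nu\ne0$ does not depend on $x$. So, after cleaning $X$, we have applied the map
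$$\phi(x)=x+\nu\beta_j(x)a_i$$
to $U_X$. Since $\beta_j(a_i)=0$, we have $\phi^{-1}=\phi^{q-1}$. Also $b_j$ is available on $U_X$, by keeping a copy of $e_j'$ and then cleaning $X$. Applying $\phi^{-1}$, adding $yb_j$, and applying $\phi$ shows that $\phi(b_j)=b_j+\nu\beta_j(b_j)a_i$ is available on $U_X$. This proves the claim.

The pairs $(a_i,b_j)$ with $j\in\{i,i+1\}$ are the edges of a path. So we can rescale the vectors to make $\mu=-1$ for all of these pairs, and Lemma~\ref{tape} applies.
\end{proof}

\begin{lemma}\label{cut}
Let $z$ be a node of $\cB$, and let $L$ and $R$ be disjoint connected sets that avoid $z$ and have no edges between them. Suppose that each contains a neighbour of $z$, and that $\tau(L),\tau(R)\ge3k$. Then $\cB$ or its dual generates $\Gamma$.
\end{lemma}

\begin{proof}
Restrict to $L\cup R\cup\{z\}$ and reduce. By duality we may assume that $z$ is a row; let $g=f_z$. The rows of $L$ vanish on $S_R$, and the rows of $R$ vanish on $S_L$.

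A {\em ladder} in $L$ is a sequence $(c_1,e_1),\ldots,(c_m,e_m)$ of pairs of nodes of $L$ such that, for each $h$, both $g$ and $f_{c_h}$ are non-zero on
$$u_h=\pi_{X_{h-1}}v_{e_h},\qquad\text{where }X_h=\{c_1,e_1,\ldots,c_h,e_h\}.$$
Here $X_0=\emptyset$. Inductively, each $X_h$ is balanced and each $X_h\cup\{z\}$ is connected. Ladders in $R$ are defined in the same way, and we write them with primes.

Suppose first that both $L$ and $R$ have ladders of length $k$. Put
$$a_i=\frac{u_{k+1-i}}{g(u_{k+1-i})},\qquad\alpha_i=f_{c_{k+1-i}},\qquad b_j=\frac{u_j'}{g(u_j')},\qquad\beta_j=f_{c_j'}.$$
Conditions (1)--(3) of Lemma~\ref{tape} hold. On the span of $a_1,\ldots,a_i,b_j,\ldots,b_k$, the vector $a_i$ is available: keep a copy of $e_{k+1-i}$ and clean $X_{k-i}$. Likewise $b_j$ is available on this span, and there $g$ is the sum of the coefficients. Adding $ya_i$, adding an arbitrary multiple of $b_j$, and imposing $z$ therefore verifies (4).

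By symmetry, we may now assume that $L$ has a ladder of length $m<k$ that cannot be extended. Let $X=X_m$ and $\pi=\pi_X$. Note that $\pi$ maps $S_L$ into itself and fixes $S_R$ pointwise. We choose a connected balanced set $W$ as follows.
\begin{itemize}
\item Suppose that $g(u)\neq0$, where $u=\pi v_e$ for some column $e\in L$. Let $W=X\cup\{z,e\}$. The ladder cannot be extended, so all rows of $L$, as well as those of $R$, vanish on $u$. Moreover $\pi_Wx-\pi x$ is a multiple of $u$ for each $x$.
\item Suppose that $g$ vanishes on $\pi S_L$, but that $g(v_e)\ne0$ for some column $e\in R$. Let $W=X\cup\{z,e\}$. Then $\pi_W$ agrees with $\pi$ on $S_L$ and maps $S_R$ into itself.
\item Otherwise $g$ vanishes on $\pi V=U_X$, so $g\in S_X^*$. Let $W=X\cup\{z\}$. Then $\pi_W=\pi$.
\end{itemize}
In each case the rows of $R$ vanish on $\pi_WS_L$, the rows of $L$ vanish on $\pi_WS_R$, and $\tau(W)\le k$. So $(W,L\setminus W,R\setminus W)$ is a fork, and Lemma~\ref{fork} applies.
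\end{proof}

\section{Connected bricks}

\begin{proof}[Proof of Theorem~\ref{brick}]
We may assume that $\cB$ is sparse. Reduce it. By Lemma~\ref{radical}, the node set still has $\rho$-value at least $382k$. By Lemma~\ref{thin}, we can apply Lemma~\ref{split}(1) to $\rho$ with $b=24k$ and $t=26k$. In case (a), Lemma~\ref{radical} gives $\tau(L),\tau(R)\ge3k$, and we are done by Lemma~\ref{cut}.

So there is a connected set $W$ with $\rho(W)\le50k$ such that each component of $H-W$ has $\rho$-value less than $26k$. We enlarge $W$ to make it balanced. If $S_W\cap U_W$ contains a non-zero vector, then, as the brick is reduced, some row is non-zero on that vector. This row has a neighbour in $W$. Adding it to $W$ decreases $\dim S_W-\tau(W)$ by one and leaves $\dim S_W^*-\tau(W)$ unchanged. There is a dual operation that adds a column. By Lemma~\ref{radical}, after fewer than $20k$ such operations $W$ is balanced. It is still connected, $\rho(W)\le70k$, and the components of $H-W$ still have $\rho$-value less than $26k$.

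By Lemma~\ref{thin}, we have $\rho(W\cup N(W))\le94k$. Each component of $H-(W\cup N(W))$ is adjacent to a row or a column in $N(W)$. Let $Y$ be the union of those components that are adjacent to a column in $N(W)$. By duality we may assume that
$$\rho(Y)\ge\tfrac12(382k-94k)=144k.$$
Let $X$ consist of $W$, the columns in $N(W)$, and $Y$. Then $X$ is connected, and no row of $X\setminus W$ has a neighbour in $W$.

Apply Lemma~\ref{split}(2) to the subgraph induced by $X$, with $a=24k$ and $t=26k$. We obtain a partition $(L,R)$ of $X\setminus W$, with no edges between its parts, such that $W\cup L$ and $W\cup R$ are connected and have $\rho$-value at least $\rho(W)+24k$. Since $\rho(W)=2\tau(W)$, Lemma~\ref{radical} shows that both have $\tau$-value at least $\tau(W)+2k$. The rows of $L\cup R$ vanish on $S_W$. So $f_c(\pi_Wv_e)=f_c(v_e)=0$ whenever one of $c$ and $e$ is in $L$ and the other is in $R$. Thus $(W,L,R)$ is a fork, and Lemma~\ref{fork} completes the proof.
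\end{proof}

\section{Matroids}

For disjoint sets $X$ and $Y$ in a matroid $M$, let $\kappa(X,Y)$ be the minimum of $\lambda(X')$ over all $X'$ with $X\subseteq X'\subseteq E(M)\setminus Y$. We use Tutte's Linking Theorem (see~\cite[Section~8.5]{Oxley}), which says that $M$ has a minor $M'$ on $X\cup Y$ with $\lambda_{M'}(X)=\kappa(X,Y)$. We also use the grid theorem of~\cite{GGW}.

\begin{theorem}\label{grid}
For each prime power $q$ and positive integer $g$ there is an integer $w$ such that every $\GF(q)$-representable matroid of branch-width greater than $w$ has the cycle matroid of the $g\times g$ grid as a minor.
\end{theorem}

The next lemma is a standard Ramsey-type argument.

\begin{lemma}\label{linked}
For all positive integers $w$, $m$, and $\ell$ there is an integer $s$ with the following property. If $M$ is a matroid on $E$ of branch-width at most $w$, and $Z\subseteq E$ has size at least $s$, then there are sets $X_0\subseteq\cdots\subseteq X_m$ and an integer $d\le w$ such that
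\begin{itemize}
\item $\lambda(X_i)=d=\kappa(X_0,E\setminus X_m)$ for each $i$, and
\item each set $X_i\setminus X_{i-1}$ contains at least $\ell$ elements of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
By taking every $\ell$th term of a longer sequence, we may assume that $\ell=1$. A {\em chain} is an increasing sequence of sets in which each consecutive difference meets $Z$. In a branch-decomposition of width at most $w$, the subtree spanned by the leaves in $Z$ has a path through many vertices of degree three. So we get an arbitrarily long chain with $\lambda\le w$ on every term.

We show by induction on $w\ge0$ that any sufficiently long such chain gives the result. The case $w=0$ is trivial. If many terms have $\lambda<w$, then we use induction. Otherwise pass to a long subchain with $\lambda=w$ throughout, and cut it into disjoint windows of $m+1$ consecutive terms. If no window is as required, then between the first and last terms of each window there is a set with $\lambda<w$. These sets form a long chain, and again we use induction.
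\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{grid}, we may assume that $M$ has branch-width at most $w=w(q,k,n)$. Let $Z$ be the given $403k$-connected set. Apply Lemma~\ref{linked} with $\ell=403k\,q^{2w^2}$ and with $m\ge2$ to be chosen below in terms of $q$, $k$, and $n$. Let $Y=E\setminus X_m$ and $B_i=X_i\setminus X_{i-1}$.

We first turn the sets $B_i$ into bricks. By Tutte's Linking Theorem there is a minor $M'=M/C_0\del D_0$ on $X_0\cup Y$ with $\lambda_{M'}(X_0)=d$. We may take $C_0$ independent and $D_0$ coindependent. Extend a basis of $M'|Y$ to a basis of $M'$, and add $C_0$ to obtain a basis $C$ of $M$. Let $D=E\setminus C$, and choose $A\in\bF^{C\times D}$ whose matroid is $M$. Then $M'$ is the matroid of the submatrix on $X_0\cup Y$. For each $X\subseteq E$ we have
\begin{equation}\label{cutrank}
\lambda(X)=\rank A[C\cap X,\,D\setminus X]+\rank A[C\setminus X,\,D\cap X].
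\end{equation}
By the choice of $C$, we have $A[C\cap X_0,D\cap Y]=0$. So $A[C\cap Y,D\cap X_0]$ has rank $d$, and it has a non-singular $d\times d$ submatrix $A[O,I]$. As $\lambda(X_i)=d$, it follows from~\eqref{cutrank} that, for each $i$,
$$A[C\cap X_i,D\setminus X_i]=0\qquad\text{and}\qquad\rank A[C\setminus X_i,D\cap X_i]=d.$$
Let $V=\bF^d$, and define
$$v_e=A[O,e]\qquad\text{and}\qquad f_c(x)=A[c,I]\,A[O,I]^{-1}x.$$
Then $A[c,e]=f_c(v_e)$ whenever $c\notin X_i$ and $e\in X_i$ for some $i$. Let $\cB_i$ be the brick with node set $B_i$, these vectors and functionals, and the corresponding submatrix of $A$. The submatrix of $A$ on $I\cup B_1\cup\cdots\cup B_m\cup O$ has the form~\eqref{matrix}. Hence each concatenation of $\cB_1,\ldots,\cB_m$ is a minor of $M$. By leaving bricks idle, so is each concatenation of a subsequence.

Next we show that each $\cB_i$ has a connected set with $\rho$-value at least $402k$. Consider the graph on $B_i$ in which $c$ is adjacent to $e$ when $A[c,e]\ne0$. Its components are connected sets of $\cB_i$. If $X$ is a union of these components, then~\eqref{cutrank} gives $\lambda(X)\le\rho(X)$. Classify the components $X'$ according to the pair $(S_{X'},S_{X'}^*)$. There are at most $q^{2w^2}$ classes, so the union $X$ of some class contains at least $403k$ elements of $Z$. So does $E\setminus X$, because $m\ge2$. Thus each component $X'$ in this class satisfies
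$$\rho(X')=\rho(X)\ge\lambda(X)\ge403k-1\ge402k.$$
By Theorem~\ref{brick}, each $\cB_i$ therefore generates a {\em target}, by which we mean one of the cycle matroids in Theorem~\ref{main} or the dual of one.

It remains to find enough bricks that behave alike. Each target has at most $h=\max(k^2,2kn)$ elements. Consider the space of triples $(x,y,x')$ such that $y$ is a run of a given brick from $x$ to $x'$. Keep an ordered list of $j\le h$ nodes, and delete or contract each of the others. The result is a subspace of $V\times\bF^j\times V$. The {\em type} of the brick is the set of all subspaces that arise in this way.

There are only finitely many types with $d\le w$. If a concatenation of $m'$ copies of a brick has a target as a minor, then so does a concatenation of any $m'$ bricks of the same type. For each type whose bricks generate a target, fix such a number $m'$. Now choose $m$ to be at least $2$ and at least the sum of these numbers. Then some type occurs at least $m'$ times among $\cB_1,\ldots,\cB_m$, and so $M$ has a target as a minor.
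\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
By subdividing the edges of $G$ and of a planar dual of $G$, we obtain a simple planar graph $G'$ with $O(h)$ vertices and edges such that both $M(G)$ and $M^*(G)$ are minors of $M(G')$. Robertson, Seymour, and Thomas~\cite{RST} showed that a planar graph with $t$ vertices and edges in total is a minor of a square grid of side $O(t)$. Reed and Wood~\cite{RW} showed that a simple graph with $t$ vertices and edges in total is a minor of every simple graph whose average degree is at least a constant times $t$.

The second graph in Theorem~\ref{main} has average degree at least $k/(q-1)$. So, for a suitable absolute constant $c_0$ and for $k=n=c_0qh$, both graphs in that theorem have a $G'$-minor. Hence $M$ or $M^*$ has an $M(G')$-minor. In either case $M$ has an $M(G)$-minor, and we may take $c=403c_0$.
\end{proof}

\section{Sharpness}\label{sec-sharp}

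The linear dependence on $h$ in Theorem~\ref{planar} cannot be improved. For $m\ge2a$, let $Z$ be the set of edges at one vertex of degree $m$ in $K_{a,m}$. Then $Z$ is an $a$-connected set in $M(K_{a,m})$. To see this, consider a partition $(X,Y)$ of the edges, and the stars of the $m$ vertices of degree $a$. If both sides contain a star, or neither does, then $\lambda(X)\ge a-1$. If only $Y$ does, then $\lambda(X)=r(X)\ge|Z\cap X|$.

All circuits of $M(K_{a,m})$ have size at most $2a$, and the same is true of its minors. The $g\times g$ grid has $2g(g-1)$ edges and a cycle of length at least $g^2-1$. So connectivity $\Omega(g^2)$ is needed to force it. Consequently $403k$ cannot be replaced by $o(k)$ in Theorem~\ref{main}.

Nor can the assumption on size be dropped. Let $m=\lfloor g^4/4\rfloor$, and let $M$ be the matroid of a uniformly random $m$-dimensional subspace of $\GF(2)^{2m}$. The usual first-moment bounds give a constant $\delta>0$ such that, with probability tending to one, $M$ has no circuit or cocircuit of size at most $\delta m$, and no set of at most $m$ elements has nullity more than $2\sqrt m$ in $M$ or $M^*$. Since $\lambda(X)=r(X)+r^*(X)-|X|$, such a matroid is $\Omega(g^4)$-connected.

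On the other hand, let $h=2g(g-1)$. There are at most $(2m)^h2^{2m}$ ways to keep an ordered list of $h$ elements and delete or contract the rest. Given its dimension, each resulting subspace is uniformly distributed. It is therefore the cycle space of the $g\times g$ grid with probability at most $2^{-(g-1)^4}$. So, with probability tending to one, $M$ does not have this grid as a minor.

\section{Tangles and entangled matroids}\label{sec-tangles}

We follow the conventions of~\cite{Geelen}, where the connectivity function is $\lambda+1$. Thus a tangle $\cT$ of order $\theta$ contains exactly one of $X$ and $E\setminus X$ whenever $\lambda(X)\le\theta-2$, and contains no other sets. No three of its members cover $E$, and none has size $|E|-1$. Although three members never cover $E$, excluding a planar graph forces boundedly many to do so, already at linear order.

\begin{corollary}\label{cover}
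Let $q$ be a prime power, let $G$ be a planar graph with $h\ge1$ edges, and let $\theta=cqh$, with $c$ as in the proof of Theorem~\ref{planar}. There is an integer $\Delta$ such that, if $\cT$ is a tangle of order $\theta$ in a $\GF(q)$-representable matroid $M$ with no $M(G)$-minor, then $E(M)$ is the union of at most $\Delta$ members of $\cT$.
\end{corollary}

\begin{proof}
Take a maximal set $Z$ such that $|Z\cap Y|\le\lambda(Y)$ for all $Y\in\cT$. Then $Z$ is $\theta$-connected. By Theorem~\ref{planar}, we have $|Z|<s$ for some $s$ that depends only on $q$ and $G$. Call $Y\in\cT$ {\em tight} if $|Z\cap Y|=\lambda(Y)$. By maximality, each element outside $Z$ lies in a tight set.

Suppose that $Y$ and $Y'$ are tight and meet $Z$ in the same set $J$. Either $Y\cap Y'\in\cT$ or $\lambda(Y\cap Y')\ge\theta-1$, and in both cases $\lambda(Y\cap Y')\ge|J|$. By submodularity, $\lambda(Y\cup Y')\le|J|$. Hence $Y\cup Y'$ is in $\cT$ and is tight. So $E(M)\setminus Z$ is covered by at most $2^s$ members of $\cT$, one for each $J$. All singletons are in $\cT$, and so we may take $\Delta=2^s+s$.
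\end{proof}

A matroid is {\em $\theta$-entangled} if it has at most one tangle of each order up to $\theta$. In such a matroid, every member of a tangle of order $\theta$ is weakly $(\theta-1)$-branched; see~\cite[Lemma~5.3]{Geelen} for this fact and the terminology. Corollary~\ref{cover} therefore has the following consequence. A $\theta$-entangled $\GF(q)$-representable matroid with no $M(G)$-minor either has branch-width less than $\theta$, or has a ground set that is the union of at most $\Delta$ weakly $(\theta-1)$-branched sets. Whether $\Delta$ can be bounded by a polynomial in $h$, for fixed $q$, remains open.

\end{document}
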